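\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\dist}{dist}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\IU}{\mathbb{U}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
{\Large\bf On a Short Proof of the `Hanging Gardens' Theorem\\[1mm]
for Adinkras}\\[5mm]
{\bf ABSTRACT}\\[2mm]
\parbox{5.7in}{\parindent=2pc\noindent
In this paper we give a short proof of the `Hanging Gardens' theorem of Doran, Faux, Gates, H\"ubsch, Iga and Landweber, which describes every engineerable Adinkra by its topology, its targets and their heights. We start the graph high up and lower its vertices until the prescribed heights stop it. A single inequality shows that it stops in the required position.

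Since the proof proceeds by vertex lowering, the theorems relating all Adinkras of one topology follow from it at once. As an application, we also shorten the verification that cubical Adinkras describe constrained superfields.}
\end{center}

\section{Introduction}

To a physicist, an Adinkra is a picture of an off-shell multiplet of $N$-extended supersymmetry in one dimension. Its vertices are the component fields, its edges record the action of the supersymmetry generators, and the heights of its vertices record engineering dimensions. To a mathematician, these heights form an integer function on a bipartite graph that changes by one along each edge. The diagrams were introduced in Ref.~\cite{rA}, and the theory of their heights was developed in Ref.~\cite{rHG}.

The main theorem of Ref.~\cite{rHG}, its Theorem~4.1, says which sets $S$ of vertices, at which heights $h$, can be the local maxima, or \emph{targets}, of an Adinkra. It also says that these data determine all the other heights. The proof given there begins with the candidate
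\begin{equation}
 f(v)=\max_{s\in S}\bigl(h(s)-\dist(v,s)\bigr), \label{eMax}
\end{equation}
which is McShane's formula for extending a Lipschitz function~\cite{rMcS}. It verifies in turn that
(a)~$f$ is a height assignment,
(b)~$f$ extends $h$,
(c)~each element of $S$ is a target, and
(d)~no other vertex is a target.
It then shows that every solution has the form~(\ref{eMax}). Two further iterative arguments prove that Adinkras of the same topology are related by vertex lowerings. The theorem is restated in Ref.~\cite[Theorem~6.2]{rZ}, and formula~(\ref{eMax}) remains the description used in recent work~\cite{rFGVW}. We know of no earlier proof that takes another route.

We put vertex lowering first and do without the formula. Then (a) holds by construction, (d) is the rule for stopping, and (b) and (c) come together from one inequality. The two further arguments become unnecessary.

The ingredients have earlier sources. Climbing from a vertex to a target is used for uniqueness in Ref.~\cite{rHG}, and our uniqueness argument is an abbreviation of that one. Vertex lowering appears there too. It is the operation of ``pushing down'' studied by Pretzel~\cite{rPre}, which Propp~\cite{rPro} traces to Mosesian. The idea that a lowest height function has no local maximum except where it is held is familiar from Thurston's work on tilings~\cite{rT} and from Propp's lattice of orientations~\cite{rPro}. What we add is the observation that this idea proves the Hanging Gardens theorem outright. No result from these papers is assumed.

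Section~\ref{sGraph} gives the definitions and the elementary facts that we need. Section~\ref{sHang} proves the main result, Theorem~\ref{tHang}. Section~\ref{sLower} reads off the vertex raising and lowering theorems, and Section~\ref{sSuper} contains the application to superfields. Section~\ref{sConc} concludes.

\section{A Graph-Theoretic Description of Heights}\label{sGraph}

Throughout, $G$ is a finite graph whose vertex set $V$ is divided into \emph{bosons} and \emph{fermions}, with every edge joining a boson to a fermion. It may be disconnected and may have multiple edges. We write $\dist(v,w)$ for the length of a shortest path from $v$ to $w$, or $\infty$ if there is no such path.

An Adinkra with topology $G$ carries a color, a sign and a direction on each edge. The theorems of Sections~\ref{sHang} and~\ref{sLower} concern only the directions, so the colors and signs are held fixed and ignored. The \emph{net ascent} of a path is the number of its edges directed along it minus the number directed against it. An Adinkra is \emph{engineerable} if the net ascent of a path depends only on its initial and final vertices.

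\begin{definition}
A \emph{height function} is a map $f:V\to\bz$, even on bosons and odd on fermions, such that $|f(v)-f(w)|=1$ whenever $v$ and $w$ are adjacent. A \emph{target} of $f$ is a vertex with no higher neighbor, and a \emph{source} is a vertex with no lower neighbor.
\end{definition}

\begin{remark}
Directing each edge toward its higher end gives an engineerable Adinkra, since a path from $v$ to $w$ then has net ascent $f(w)-f(v)$. Every engineerable Adinkra arises in this way: give one vertex in each component a height of the proper parity, and obtain the other heights by adding net ascents. Each edge changes both the parity of the height and the type of the vertex, so parities that are correct at one vertex are correct on its whole component. We may therefore work with height functions alone.
\end{remark}

\begin{proposition}\label{pBasic}
Let $f$ be a height function.
\begin{enumerate}
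\item For all vertices $v$ and $w$,
\begin{equation}
 f(w)-f(v)\le\dist(v,w). \label{eLip}
\end{equation}
\item For every vertex $v$ there is a target $t$ with
\begin{equation}
 \dist(v,t)\le f(t)-f(v). \label{eClimb}
\end{equation}
\item Subtracting $2$ from the height of one target gives another height function.
\end{enumerate}
\end{proposition}

\begin{proof}
The first claim holds because $f$ changes by one along each edge. For the second, start at $v$ and move to a higher neighbor for as long as there is one. Since $V$ is finite, this climb ends at a target $t$, and it takes $f(t)-f(v)$ steps. The third holds because all neighbors of a target $t$ have height $f(t)-1$.
\end{proof}

The operation in the third claim is a \emph{vertex lowering}. Its inverse, which adds $2$ to the height of a source, is a \emph{vertex raising}.

The next proposition shows that the hypotheses of the main theorem are necessary. It is not needed for the proof of that theorem.

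\begin{proposition}\label{pNec}
A height function $f$ has a target in every component of $G$, and any two distinct targets $s,t$ satisfy $\dist(s,t)>|f(s)-f(t)|$.
\end{proposition}

\begin{proof}
The first claim follows from~(\ref{eClimb}). For the second we may assume that $\dist(s,t)$ is finite. A shortest path from either target to the other begins with a step down, so its net ascent is less than its length.
\end{proof}

\section{The `Hanging Gardens' Theorem}\label{sHang}

Ref.~\cite{rHG} pictures an Adinkra as a net of weights and strings hanging from hooks. Our proof lets the net fall into that position. We lift the whole graph above the hooks, and allow a target to drop unless it is resting on its own hook. When nothing more can drop, every target is on a hook. It then remains to see that every hook holds a target.

\begin{theorem}\label{tHang}
Let $S\subset V$ meet every component of $G$. Let $h:S\to\bz$ be even on bosons and odd on fermions, and suppose that
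\begin{equation}
 \dist(s,t)>|h(s)-h(t)|\qquad\text{for all distinct } s,t\in S. \label{eSep}
\end{equation}
Then exactly one height function extends $h$ and has $S$ as its set of targets. It can be reached by vertex lowerings from any height function that is at least $h$ on $S$.
\end{theorem}

\begin{proof}
Start from any height function $f$ with $f\ge h$ on $S$. For instance, put all bosons at height $2c$ and all fermions at height $2c+1$, with $c$ large. Lower targets, one at a time, for as long as this can be done while keeping $f\ge h$ on $S$. The process stops, because~(\ref{eLip}) keeps each $f(v)$ at or above $h(s)-\dist(v,s)$, where $s$ is an element of $S$ in the component of $v$.

Let $f$ now denote the final function. None of its targets can be lowered, and $f-h$ is even on $S$. Hence
\begin{equation}
 \text{every target $t$ of $f$ lies in $S$ and has $f(t)=h(t)$.} \label{eRest}
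\end{equation}
Given $s\in S$, climb from $s$ to a target $t$. By (\ref{eClimb}) and~(\ref{eRest}),
\[
 \dist(s,t)\le f(t)-f(s)\le h(t)-h(s),
\]
so~(\ref{eSep}) forces $t=s$. Thus every element of $S$ is a target. By~(\ref{eRest}), the set of targets is exactly $S$, and $f$ extends $h$.

For uniqueness, let $g$ also extend $h$ and have $S$ as its set of targets. Climb in $f$ from any vertex $v$ to a target $t\in S$. By (\ref{eClimb}) and~(\ref{eLip}),
\[
 f(v)\le h(t)-\dist(v,t)\le g(v).
\]
Exchanging $f$ and $g$ gives $f=g$.
\end{proof}

Together with the Remark in Section~\ref{sGraph}, this proves Theorem~4.1 of Ref.~\cite{rHG} in full. By Proposition~\ref{pNec}, every engineerable Adinkra arises from some such pair $(S,h)$. Formula~(\ref{eMax}) comes out as a consequence: each of its terms is at most $f(v)$ by~(\ref{eLip}), and one of them is at least $f(v)$ by~(\ref{eClimb}).

Applying the theorem to $-h$ and negating the result gives Corollary~4.2 of Ref.~\cite{rHG}:

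\begin{corollary}\label{cSource}
Under the hypotheses of Theorem~\ref{tHang}, exactly one height function extends $h$ and has $S$ as its set of sources.
\end{corollary}

\section{`Vertex Lowering' and Families of Adinkras}\label{sLower}

In this section we use the last sentence of Theorem~\ref{tHang} to pass from one Adinkra to another. The following statement is also a consequence of the lattice theory of Ref.~\cite{rPro}.

\begin{theorem}\label{tLower}
If $f\ge g$ are height functions, then a sequence of vertex lowerings takes $f$ to $g$.
\end{theorem}

\begin{proof}
Let $S$ be the set of targets of $g$, and let $h=g|_S$. By Proposition~\ref{pNec}, Theorem~\ref{tHang} applies, and the unique function that it describes is $g$.
\end{proof}

\begin{corollary}\label{cFamily}
Any engineerable Adinkra with topology $G$ can be taken to any other by vertex lowerings alone, and also by vertex raisings alone.
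\end{corollary}

\begin{proof}
Adding an even constant to a height function does not change the directions of the edges, so we may assume that $f\ge g$. For raisings, lower the second Adinkra to the first and reverse the sequence.
\end{proof}

\begin{remark}
This is Corollary~5.4 of Ref.~\cite{rHG}. Taking the second Adinkra to be the \emph{base Adinkra}, with bosons at height $0$ and fermions at height $1$, gives Theorem~5.3 there. If $G$ is connected, Theorem~\ref{tHang} with $S=\{v\}$ supplies the \emph{one-hooked} Adinkra, whose only target is $v$. Lowering to it and raising from it gives Theorem~5.1 and Corollary~5.2 there. A disconnected graph needs one hook in each component.
\end{remark}

\section{Superderivative Solutions for the $N$-Cube}\label{sSuper}

Inequalities (\ref{eLip}) and~(\ref{eClimb}) also give a quick proof of Theorem~7.4 of Ref.~\cite{rHG}, and of its Theorem~7.6 for the cubical topology. The construction below is the one given there, and only its verification is shortened. For other topologies see Ref.~\cite{rDash}.

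We use the standard calculus of $(1|N)$ superspace~\cite{rGGRS}. The superderivatives $D_1,\dots,D_N$ anticommute in distinct pairs and satisfy $D_I^2=i\partial_\tau$. For $v\subset\{1,\dots,N\}$, let $D_v$ be the product of the $D_I$ with $I\in v$, in decreasing order. A vertical bar denotes evaluation at $\theta=0$. The components $D_v\IU|$ of an unconstrained superfield $\IU$ are arbitrary smooth functions of $\tau$, and they determine $\IU$. If $X$ is any superderivative of $\IU$, supersymmetry acts by $\delta(X|)=\epsilon^I(D_IX)|$. As in Ref.~\cite{rHG}, we do not track the signs on the edges.

Let $\mathcal A$ be an engineerable Adinkra on the $N$-cube, with height function $f$ and set of sources $S$. Its vertices are the subsets $v\subset\{1,\dots,N\}$, labeled so that $\emptyset$ is a boson, and the edge of color $I$ joins $v$ to the symmetric difference $v\sd\{I\}$. Add an even constant to $f$, if necessary, so that the integers $\ell_v=(f(v)-\#v)/2$ are nonnegative. Put
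\[
 E_v=\partial_\tau^{\ell_v}D_v,\qquad
 e(v,w)=\tfrac12\bigl(f(w)+\dist(v,w)-f(v)\bigr).
\]
By~(\ref{eLip}), the integer $e(v,w)$ is nonnegative. By~(\ref{eClimb}) applied to $-f$, each $v$ has a source $t_v$ with $e(v,t_v)=0$.

Give each $D_I$ degree $1$ and $\partial_\tau$ degree $2$, so that $E_v$ has degree $f(v)$. A product of these operators is determined, up to a power of $i$, by its degree and the set of indices that occur an odd number of times. Hence there is an operator $P_{v,w}$, equal to $D_{v\sd w}$ times a power of $i$, such that
\begin{equation}
 P_{v,w}E_w=\partial_\tau^{\,e(v,w)}E_v. \label{eWord}
\end{equation}

\begin{theorem}\label{tSuper}
The image of the map $\IU\mapsto(E_s\IU)_{s\in S}$ on scalar superfields is a supermultiplet with Adinkra $\mathcal A$. It consists exactly of the tuples $(\IF_s)_{s\in S}$, with $\IF_s$ of the same statistics as $s$, that satisfy
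\begin{equation}
 P_{v,s}\IF_s=\partial_\tau^{\,e(v,s)-e(v,t)}P_{v,t}\IF_t \label{eCon}
\end{equation}
for all vertices $v$ and all $s,t\in S$ with $e(v,s)\ge e(v,t)$.
\end{theorem}

\begin{proof}
For a solution of~(\ref{eCon}), set $\phi_v=P_{v,t_v}\IF_{t_v}|$. Then $P_{v,s}\IF_s|=\partial_\tau^{\,e(v,s)}\phi_v$. As $v$ varies, these are all the components of $\IF_s$, up to phases. So a solution is determined by the fields $\phi_v$.

By~(\ref{eWord}), each tuple $(E_s\IU)$ is a solution, and it has $\phi_v=E_v\IU|=\partial_\tau^{\ell_v}(D_v\IU|)$. Since smooth functions have antiderivatives, every choice of the $\phi_v$ is obtained from some $\IU$. Hence every solution lies in the image, and the $\phi_v$ are its free component fields.

Finally, let $v=w\sd\{I\}$. By~(\ref{eWord}), up to a phase, $D_IE_w$ is $E_v$ when $v$ is higher than $w$, and is $\partial_\tau E_v$ when $v$ is lower. Applying this to $\IU$ and setting $\theta=0$ gives the transformation rules depicted by $\mathcal A$.
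\end{proof}

\begin{remark}
For real $\IU$, each component of $E_s\IU$ is real up to a fixed phase. If the same reality conditions are imposed on $\IF_s$, the proof is unchanged.

Theorem~7.4 of Ref.~\cite{rHG} starts instead from a nonempty set $S$ and integers $\ell_s\ge0$ for which $h(s)=\#s+2\ell_s$ satisfies~(\ref{eSep}). Corollary~\ref{cSource} then supplies $f$. No constant has to be added, because $f(v)=h(t_v)+\dist(v,t_v)\ge\#v$, so Theorem~\ref{tSuper} applies to the given $\ell_s$.
\end{remark}

\section{Conclusions}\label{sConc}

The Hanging Gardens theorem needs only three facts: heights change by one along an edge, every vertex can climb to a target, and a target can be lowered. Lowering until the hooks prevent it produces a height function whose targets all rest on hooks, and the strict inequality~(\ref{eSep}) ensures that no hook is left empty. The same process connects all the Adinkras of a given topology. The argument applies to every finite bipartite graph, with no assumption of regularity or connectedness.

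\end{document}
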